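\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Critical density of activated random walks]{Universal asymptotics
of the critical density of activated random walks on integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider activated random walks on $\IZ$ with sleep rate $\lambda$
and an irreducible jump distribution of finite range, mean zero and
variance $\sigma^2$. For the simple walk, Asselah, Rolla and Schapira
\cite{ARS22} proved that the critical density lies between two multiples
of $\sqrt\lambda$ when $\lambda$ is small. We show that for every such
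jump distribution it is asymptotic to $\kappa\sqrt\lambda/\sigma$ as
$\lambda\to0$. The constant $\kappa$ is universal. It is the threshold
density of a system of Brownian particles, and
$2\sqrt2/\pi\le\kappa\le e/\sqrt2$.

\medskip

\noindent{\sc R\'esum\'e.} Pour les marches al\'eatoires activ\'ees sur
$\IZ$ \`a sauts born\'es, centr\'es et de variance $\sigma^2$, nous
montrons que la densit\'e critique est \'equivalente \`a
$\kappa\sqrt\lambda/\sigma$ lorsque le taux d'endormissement $\lambda$
tend vers $0$. La constante $\kappa$ est universelle.
\end{abstract}
\maketitle

\section{Introduction and main results}

Activated random walk (ARW) is a conservative particle system which
serves as a model of self-organized criticality; see the survey
\cite{Ro20}. On $\IZ$, Rolla and Sidoravicius \cite{RS12} proved that it
comes to rest when the density of particles is low. For the simple
symmetric walk, Basu, Ganguly and Hoffman \cite{BGH18} showed that the
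critical density vanishes with the sleep rate, and Hoffman, Richey and
Rolla \cite{HRR23} showed that it is always less than one. Hoffman,
Johnson and Junge \cite{HJJ24} identified it with the stationary density
on long intervals, and Forien \cite{Fo25} found a second proof of this
fact. These arguments make essential use of nearest neighbor jumps.
Before discussing the dependence on the sleep rate we describe the model.

Let $p$ be a probability distribution on $\IZ\setminus\{0\}$ with the
following properties.
\begin{itemize}
\item[(A1)] Finite range and irreducibility: the support of $p$ lies in
$[-r,r]$ for some integer $r$ and generates the group $\IZ$.
\item[(A2)] No drift: $\sum_y y\,p(y)=0$.
\end{itemize}
Put $\sigma^2=\sum_y y^2p(y)$. Each particle is either active or
sleeping. Active particles jump independently at rate $1$ with
increments distributed according to $p$. An active particle which is
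alone at its site falls asleep at rate $\lambda>0$. It then stays put
until another particle arrives and wakes it. The system \emph{fixates} if
only finitely many jumps occur at each site. A configuration is called
\emph{active} if it contains no sleeping particles.

\begin{theorem}[\cite{RS12}, \cite{RSZ19}; see also \cite{Ro20}]
\label{RSZ}
There is a number $\rho_c(\lambda)$ such that, for every stationary
ergodic distribution on active configurations with density $\rho$, the
system a.s.\ fixates if $\rho<\rho_c(\lambda)$ and a.s.\ does not fixate
if $\rho>\rho_c(\lambda)$.
\end{theorem}

The best available information for small $\lambda$ is contained in the
next statement.

\begin{theorem}\label{known}\
\begin{itemize}
\item[(i)] {\rm (\cite{ARS22})} For the simple symmetric walk on $\IZ$
there are constants $0<c<C<\infty$ with
$c\sqrt\lambda\le\rho_c(\lambda)\le C\sqrt\lambda$ for all small
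$\lambda$.
\item[(ii)] {\rm (\cite{KaM25})} For a transient walk on $\IZ^d$,
$\rho_c(\lambda)/\lambda$ converges as $\lambda\to0$ to the Green
function at the origin. For any walk, $\rho_c(\lambda)$ is at least the
probability that a lone particle falls asleep at its starting point.
\end{itemize}
\end{theorem}

Under (A1) and (A2) the last bound is asymptotic to
$\sqrt{\lambda/2}/\sigma$. Theorem~\ref{known} does not say whether
$\rho_c(\lambda)/\sqrt\lambda$ converges on $\IZ$. For centered walks
with longer jumps we are not aware even of an upper bound of order
$\sqrt\lambda$. Our main result gives the first order term for all these
walks.

\begin{theorem}\label{mainth}
There is a constant $\kappa\in[2\sqrt2/\pi,\,e/\sqrt2]$ such that for
every $p$ satisfying (A1) and (A2)
\[
\lim_{\lambda\to0}\frac{\sigma\,\rho_c(\lambda)}{\sqrt\lambda}=\kappa .
\]
\end{theorem}

\begin{remark}{\em Theorem~\ref{brown} characterizes $\kappa$ in terms
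of Brownian particles. We do not obtain a closed formula for it. The
bounds above place it between $0.90$ and $1.93$.}
\end{remark}

We adopt the branching process viewpoint of Kosygina and Mountford \cite{KM11} on
excited random walks. There the numbers of jumps across successive
edges are treated as a critical branching process with migration. The
relevant asymptotics are read off from a diffusion approximation and are
transferred to the discrete model along a sequence of growing scales
with summable errors. For ARW the migration is the net flow of
particles, which changes by one at each sleeping particle. In this
setting the branching structure was found in \cite{HJJ24}, where it is
called layer percolation. We use it only for the simple walk, in order to
show that the Brownian system has a sharp threshold. Our transfer to the discrete model is
uniform in $\lambda$ and works for every $p$. Other borrowed ideas are
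credited where they appear.

Section~\ref{red} states two criteria, Theorems~\ref{low} and \ref{up},
which bound $\rho_c$ in terms of a single finite interval.
Section~\ref{soft} introduces the Brownian system and its properties (A)
and (B). The branching processes are studied in Section~\ref{tools} and
are used in Section~\ref{AB} to prove (A) and (B). The two criteria are
established in Sections~\ref{plow} and \ref{pup}, and
Section~\ref{end} derives Theorem~\ref{mainth}. Several technical proofs
are deferred to the Appendix.

\section{Reduction to finite intervals}\label{red}

Throughout,
\[\ell=\sigma/\sqrt\lambda,\]
and $c,C$ denote positive constants which depend only on $p$ and may
change from line to line. Intervals of sites are subsets of $\IZ$, and
$|\eta|$ is the number of particles in a configuration $\eta$.

We use the site-wise construction, for which we refer to
\cite[Section 2]{Ro20}. Every site carries an infinite stack of
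instructions, and all instructions are independent. Each is ``sleep''
with probability $\lambda/(1+\lambda)$ and ``jump by $y$'' with
probability $p(y)/(1+\lambda)$. To \emph{topple} a site is to execute its
first unused instruction. A sleep instruction has an effect only if the
site holds exactly one particle. A toppling is \emph{legal} if the site
holds an active particle. It is \emph{acceptable} if the site holds any
particle, which is first woken if necessary. The \emph{odometer} of a
sequence of topplings counts the instructions used at each site. A set is
\emph{stable} if it contains no active particle. We need three standard
facts.

\begin{itemize}
\item[(P1)] Let $V$ be finite. The odometer of a legal sequence in $V$ is
at most that of any acceptable sequence which makes $V$ stable. Thus all
legal sequences in $V$ which stabilize $\eta$ have the same odometer
$u_{V,\eta}$ and the same result. The result does not change if some of
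the active particles are added along the way rather than at the start.
The odometer is non-decreasing in $V$ and in $\eta$.
\item[(P2)] Let $u_\eta=\sup_V u_{V,\eta}$. For stationary ergodic $\eta$
the system a.s.\ fixates if and only if $u_\eta(0)<\infty$ a.s.
\item[(P3)] If topplings are selected without looking at unused
instructions, then the unused instructions remain i.i.d. If, moreover,
each toppling is assigned in advance to one of the particles at the site,
then the trajectories of the particles are initial pieces of independent
random walks with step distribution $p$.
\end{itemize}

For $\eta$ supported in $V$, let $M_V(\eta)$ be the number of particles
which leave $V$ during its stabilization, and let
$R_V(\eta)=|\eta|-M_V(\eta)$ be the number which remain. We write $\I_A$
for the configuration with one active particle at each site of $A$.
Denote by $\pi_n$ the law of the stabilization of $\I_{[1,n]}$ in $[1,n]$
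and by $S_n$ the number of particles under $\pi_n$.

\begin{lemma}\label{sample}
Let $V=[1,n]$ and let $\eta$ be an active configuration in $V$.
\begin{itemize}
\item[(i)] The stabilization of $\I_V+\eta$ has law $\pi_n$. So does the
stabilization of $\xi+\eta$, if $\xi$ has law $\pi_n$ and is independent
of the stacks.
\item[(ii)] $R_V(\eta)$ is stochastically dominated by $S_n$.
\end{itemize}
\end{lemma}

Part (i) is due to Levine and Liang \cite{LL24}, and part (ii) is the
monotonicity used in \cite{Fo25}. Their short proofs are recalled in the
Appendix, where we also prove the following a priori bound.

\begin{lemma}\label{tail}
For every $z>1$
\[\limsup_{\lambda\to0}\ \sup_{n\ge1}\ \frac{\ell}{n}\log
Ez^{S_n}\le\sqrt{2z}.\]
\end{lemma}

Taking $z=e$ we find $\lambda_0>0$ such that $Ee^{S_n}\le e^{3n/\ell}$
for $\lambda\le\lambda_0$. Consequently,
\begin{equation}\label{seven}
P(S_n\ge7k)\le e^{-k}\quad\text{if }\lambda\le\lambda_0\text{ and }
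k\ge n/(2\ell).
\end{equation}

In the next two theorems it is essential that $\delta$ and $k_*$ depend
only on $\epsilon$ and $p$, and not on $\lambda$.

\begin{theorem}\label{low}
For every $\epsilon>0$ there are $\delta>0$ and $k_*$ with the following
property. If $A\subset[1,n]$ has $k\ge k_*$ elements and
$P(M_{[1,n]}(\I_A)>0)\le\delta$, then
$\rho_c(\lambda)\ge(1-\epsilon)k/n$.
\end{theorem}

\begin{theorem}\label{up}
For every $\epsilon>0$ there are $\delta>0$ and $k_*$ with the following
property. If $\lambda\le\lambda_0$, $n\ge k\ge\max\{k_*,n/(2\ell)\}$, and
$P(S_n\ge k)\le\delta$, then $\rho_c(\lambda)\le(1+\epsilon)k/n$.
\end{theorem}

The number of particles in $\I_{[1,n]}$ diverges as $\lambda\to0$ when
$n$ is of order $\ell$. The following lemma replaces it by a number
which stays bounded.

\begin{lemma}\label{few}
There are constants $C_1$ and $n_*$ such that for $\lambda\le\lambda_0$,
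$n\ge n_*$ and every integer $k\ge n/(2\ell)$
\[P(S_n\ge k)\le\max_{\eta}P(R_{[1,n]}(\eta)\ge k)+C_1/k,\]
where the maximum is over active $\eta$ in $[1,n]$ with $|\eta|\le C_1k$.
\end{lemma}

We shall also need an elementary property of the walk.

\begin{lemma}\label{hit}
There are $D$, $n_*$ and $c_1>0$ such that the following holds. Let $V$
be an interval with at least $n_*$ sites, and let $x,z\in V$ satisfy
$|x-z|\le r$. Then with probability at least $c_1$ the walk started at
$x$ hits $z$ within $D$ steps and before leaving $V$.
\end{lemma}

Both lemmas are proved in the Appendix.

\section{The approximating Brownian system and its
properties}\label{soft}

Fix $K>0$ and place active particles at
$\mathbf x=(x_1,\dots,x_k)\in[0,K]^k$. The system evolves in stages. At
each stage the active particle with the smallest label performs a
standard Brownian motion for an independent exponential time of mean $1$.
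If it hits $\{0,K\}$ it is removed at once, and otherwise it falls asleep
at the end of this time. Every sleeping particle whose position it has
visited on the way becomes active.

The pieces traveled by one particle are parts of a single Brownian path,
cut at the points of a Poisson process and stopped on leaving $(0,K)$.
Hence there are a.s.\ finitely many stages. Let $\cR_K(\mathbf x)$ be
the number of particles which remain at the end.

\begin{lemma}\label{weakcon}
Assume (A1) and (A2). Let $\lambda\to0$ along a sequence and let
$n/\ell\to K$. Suppose that $\eta$ consists of $k$ active particles at
sites $y_i\in[1,n]$ with $y_i/\ell\to x_i$, $1\le i\le k$. Then
$R_{[1,n]}(\eta)$ converges in distribution to $\cR_K(\mathbf x)$.
\end{lemma}

\begin{proof}
Stabilize $\eta$ in stages as well: move the active particle with the
smallest label until it leaves $[1,n]$ or executes a sleep instruction.
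These topplings are legal. We claim that the rescaled positions and the
states of the particles after any fixed number of stages converge in
distribution to those of the Brownian system. This suffices, since the
latter stops after finitely many stages.

We argue by induction. By Skorokhod's representation we may assume that
the data at the beginning of a stage are deterministic and converge, and
that in the limit each sleeping particle is in $(0,K)$ and shares its
position with no other particle. The number of jumps before the next
sleep instruction is geometric with mean $1/\lambda$. By Donsker's
theorem the stopped trajectory divided by $\ell$, together with the
indicator of exit, converges to its Brownian counterpart. If there is no
exit, then the limiting endpoint has a density. So, with probability
tending to $1$, the sleep instruction is not executed at a site holding
another particle, and the assumption on sleeping particles is preserved.

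Consider a sleeping particle at $z$ with $z/\ell\to x\in(0,K)$. The point
$x$ is a.s.\ not an endpoint of the range of the Brownian piece.
Therefore the indicator that the walk comes within distance $r$ of $z$
converges, jointly with the trajectory, to the indicator that $x$ is
visited. By recurrence and irreducibility, the time needed to hit $z$
from within distance $r$ is tight. The probability that the stage ends
during this time tends to $0$. Hence the set of woken particles converges
too.
\end{proof}

The constant in Theorem~\ref{mainth} is defined by the next result.

\begin{theorem}\label{brown}
There is a unique $\kappa\in[2\sqrt2/\pi,\,e/\sqrt2]$ for which the
following statements hold.
\begin{itemize}
\item[(A)] For every $\rho\in(0,\kappa)$ and $\delta>0$ there are
arbitrarily large $K$ and distinct points $x_1,\dots,x_k\in(0,K)$ such
that $k\ge\rho K$ and $P(\cR_K(\mathbf x)<k)<\delta$.
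\item[(B)] For every $\rho>\kappa$ and $B<\infty$
\[\lim_{K\to\infty}\ \sup_{k\le BK}\ \sup_{\mathbf x\in[0,K]^k}
P(\cR_K(\mathbf x)\ge\rho K)=0.\]
\end{itemize}
\end{theorem}

Uniqueness is clear. By Lemma~\ref{weakcon} we are free to prove (A) and
(B) with the help of whichever walk is most convenient.

\section{Main tools: branching processes with migration}\label{tools}

In this section and the next $p(1)=p(-1)=1/2$, so that
$\ell=\lambda^{-1/2}$.

Cut the stack at $x$ at its left jumps. For $j\ge0$, \emph{cell} $j$ is
the word of right jumps and sleep instructions which lies after $j$ left
jumps and before the next one. The cells are i.i.d. We extend them to an
i.i.d.\ array indexed by all $x,j\in\IZ$. Define $\Phi_x:\IZ\to\IZ$ by
requiring that $\Phi_x(0)=0$ and that $\Phi_x(j+1)-\Phi_x(j)$ is the
number of right jumps in cell $j$ at $x$. These increments are
$\mathrm{Geom}(1/2)$ random variables with mean $1$. Let $\mathcal F_x$
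be generated by the cells at sites not exceeding $x$.

Let $\eta$ be an integer valued function, called the \emph{source}. A
\emph{path} on $[a+1,b]$ is a sequence of pairs of integers
$(Z_x,f_x)_{a\le x\le b}$ together with labels $s_x\in\{0,1\}$,
$a<x\le b$, such that for these $x$, with $l_x:=Z_{x-1}+f_{x-1}$,
\begin{itemize}
\item[(i)] some initial segment of cell $l_x$ at $x$ contains exactly
$Z_x-\Phi_x(l_x)$ right jumps and, if $s_x=1$, ends with a sleep
instruction;
\item[(ii)] $f_x\le f_{x-1}+s_x-\eta(x)$.
\end{itemize}
Here $Z_x$ and $l_x$ stand for the numbers of right and left jumps from
$x$, and $f_x$ is the net flow from $x+1$ to $x$. Condition (ii) says that
at most $s_x$ particles are left at $x$. A path is \emph{free} if its
source is zero and $f_x\ge0$ for all $x$. Paths, and the shift in the
next lemma, are versions of the extended odometers and of their
correspondence with layer percolation in \cite{HJJ24}.

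Given $Z^*_a$ and integers $f^*_x$, $x\ge a$, set
\begin{equation}\label{bp}
l^*_x=Z^*_{x-1}+f^*_{x-1},\qquad Z^*_x=\Phi_x(l_x^*),\qquad x>a.
\end{equation}
As long as $l^*_x\ge0$, this is a critical branching process with
migration $f^*$.

\begin{lemma}\label{shift}
Let $a$ be a finite stopping time of $(\mathcal F_x)$, and let $Z^*_a$
and $f^*$ be $\mathcal F_a$-measurable. For $x>a$ declare the old cell
$l^*_x+j$ at $x$ to be the new cell $j$. Then the new array, seen from
$a$, has the original law and is independent of $\mathcal F_a$. Moreover,
$(Z,f,s)$ is a path for the old array with source $\eta$ if and only if
$(Z-Z^*,f-f^*,s)$ is a path for the new array with source
$\eta(x)+f^*_x-f^*_{x-1}$.
\end{lemma}

\begin{proof}
The shift $l^*_x$ is determined by the cells to the left of $x$, and the
law of the cells at $x$ is shift invariant. This gives the first claim.
The second follows because the new version of $\Phi_x$ is
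$j\mapsto\Phi_x(l^*_x+j)-Z^*_x$.
\end{proof}

\begin{lemma}\label{odo}
Let $\eta$ be an active configuration in $V=[1,n]$.
\begin{itemize}
\item[(i)] There is a path on $V$ with source $\eta$ such that $Z_0=0$,
$0\le f_0\le|\eta|$, condition (ii) holds with equality, and
$\sum_xs_x=R_V(\eta)$.
\item[(ii)] If there is a path on $V$ with source $\eta$ such that
$Z_0=f_0=0$ and all $f_x\ge0$, then no particle leaves $V$ on the left.
\end{itemize}
\end{lemma}

\begin{proof}
For the first part let $Z_x$ and $l_x$ count the jumps made during the
stabilization, put $Z_0=l_{n+1}=0$ and $f_x=l_{x+1}-Z_x$, and let $s$ be
the final configuration. At a site which ends up occupied the last used
instruction is a sleep instruction, so this is a path.

For the second part, induction shows that $l_x,Z_x\ge0$. Let $u(x)$ be
the number of instructions at $x$ up to the end of the segment from
condition (i). Suppose that a legal sequence in $V$ is about to exceed
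$u$ for the first time, and that this happens at $x$. The site $x$ has
sent out $l_x+Z_x$ particles and has received at most
$Z_{x-1}+(Z_x+f_x)$. So it holds at most $\eta(x)+f_x-f_{x-1}\le s_x$
particles. If it holds one, then its last instruction was a sleep
instruction. The particle was alone at that moment and nothing has
arrived since, so it is asleep. In either case the toppling is not legal.
Thus $u_{V,\eta}\le u$, and the number of left jumps from $1$ is at most
$l_1=0$.
\end{proof}

For $k\ge1$ define the stopping time
\[T_k=\min\{b\ge1\,|\,\text{there is a free path on $[1,b]$ with }
Z_0=f_0=0,\ f_b\ge k\}.\]
It measures the room needed to put $k$ particles coming from the right to
sleep without a visit to $0$. This extends the trapping of single
particles in \cite{RS12} and is close to the greedy paths of
\cite{HJJ24}. Since condition (ii) is an inequality, the last flow $f_b$
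may be lowered to any value in $[0,k]$ without changing $Z_b$.

\begin{lemma}\label{sub}\
\begin{itemize}
\item[(i)] For $t\ge0$, $P(T_1>t\ell)\to1/\cosh(\sqrt2\,t)$ as
$\lambda\to0$.
\item[(ii)] $T_{h+k}\le T_h+T_k'$, where $T_k'$ is a copy of $T_k$
independent of $T_h$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For paths with $Z_0=0$ and zero flow, the possible values of $Z_x$
fill the interval $[0,Y_x]$, where $Y_0=0$ and $Y_x=\Phi_x(Y_{x-1}+1)$.
This is the branching process with one immigrant from \cite{KM11}, in the
absence of cookies. The time $T_1$ is the first $x$ for which one of the
cells $0,\dots,Y_{x-1}$ at $x$ contains a sleep instruction.

A cell has $j$ right jumps and no sleep instruction with probability
$q^{j+1}$, where $q=1/(2+2\lambda)$. Let $\psi(s)=q/(1-qs)$ and let
$\psi_j$ be its $j$-th iterate. The families of different immigrants are
independent, so $P(T_1>b)=\prod_{j=1}^b\psi_j(1)$. Define $\gamma>0$ by
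$\cosh\gamma=1+\lambda$. Induction gives
$\psi_j(1)=\cosh((j-\frac12)\gamma)/\cosh((j+\frac12)\gamma)$, whence
\[P(T_1>b)=\frac{\cosh(\gamma/2)}{\cosh((b+1/2)\gamma)}.\]
It remains to note that $\gamma\sim\sqrt{2\lambda}$.

(ii) Let $a=T_h$ and choose, in an $\mathcal F_a$-measurable way, a free
path from $(0,0)$ which ends at some $(Z_a,h)$. Apply Lemma~\ref{shift}
with $Z^*_a=Z_a$ and $f^*\equiv h$, and let $T_k'$ be computed from the
new array. A path realizing $T'_k$ continues the chosen one. Along the
continuation the flow stays at least $h$ and reaches $h+k$. By induction
all $T_k$ are a.s.\ finite.
\end{proof}

The next lemma shows that an interval can hardly retain more particles
than it can absorb, even when many particles are allowed to escape. A
related device for accommodating escaped particles is used in \cite{Fo25}.

\begin{lemma}[Main lemma]\label{main}
For every active $\eta$ in $[1,n]$, all integers $h,k\ge1$ and all $t>0$
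\[P(R_{[1,n]}(\eta)\ge k)\le\Big(\frac{|\eta|}{h}+1\Big)
\big(P(T_k\le n+t)+P(T_h>t)\big).\]
\end{lemma}

\begin{proof}
Let $W$ be the event that there is a free path on $[1,n]$ with $Z_0=0$,
$f_0\in[0,h]$ and $f_n\ge k$.

\emph{Step 1.} For an integer $j\in[0,|\eta|/h]$ apply Lemma~\ref{shift}
with $a=0$, $Z^*_0=0$ and $f^*_x=jh-\sum_{y\le x}\eta(y)$. Suppose that
$R_{[1,n]}(\eta)\ge k$ and that the path from Lemma~\ref{odo}(i) has
$f_0\in[jh,(j+1)h)$. The shifted path has zero source. Its flow starts in
$[0,h)$ and increases by $s_x$ at $x$. Hence $W$ occurs for the $j$-th
shifted array. Summing over $j$ we get
\[P(R_{[1,n]}(\eta)\ge k)\le(|\eta|/h+1)P(W).\]

\emph{Step 2.} Let $a=T_h$ and choose a free path from $(0,0)$ to
$(Z_a,h)$ as in the previous proof. This time apply Lemma~\ref{shift}
with $Z^*_a=Z_a$ and $f^*\equiv0$. If $W$ occurs for the new array, then
the old array has a free path on $[a+1,a+n]$ which starts at $(Z_a,f)$
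for some $f\in[0,h]$ and ends with flow at least $k$. Lower the last flow
of the first path to $f$ and join the two. This shows that
$T_k\le T_h+n$. Therefore
\[P(W)\le P(T_k\le T_h+n)\le P(T_k\le n+t)+P(T_h>t).\qedhere\]
\end{proof}

\section{Proofs of (A) and (B)}\label{AB}

By Lemma~\ref{sub} the variables $T_k/\ell$ are tight as $\lambda\to0$
for each $k$. Fix a sequence of sleep rates tending to $0$ along which
$T_k/\ell$ converges in distribution to some $\tau_k$ for every $k$. All
limits in $\lambda$ in this section are taken along this sequence.

The variable $\tau_{h+k}$ is stochastically dominated by the sum of
independent copies of $\tau_h$ and $\tau_k$, and
\[\theta:=\inf_{k\ge1}\frac{E\tau_k}{k}\le
E\tau_1=\int_0^\infty\frac{dt}{\cosh(\sqrt2\,t)}=\frac{\pi}{2\sqrt2}.\]
For fixed $h$, dominate $\tau_k$ by a sum of $\lfloor k/h\rfloor$
independent copies of $\tau_h$ and fewer than $h$ copies of $\tau_1$. The
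law of large numbers in $L^1$ gives
$\limsup_kE(\tau_k/k-\theta)^+\le E\tau_h/h-\theta$. Since $h$ is
arbitrary and $E(\tau_k/k-\theta)\ge0$, we conclude that
\begin{equation}\label{lln}
\tau_k/k\to\theta\quad\text{in probability as }k\to\infty.
\end{equation}
Set $\kappa=1/\theta\in[2\sqrt2/\pi,\infty]$.

\begin{proof}[Proof of (A)]
Fix $\rho'\in(\rho,\kappa)$ and an integer $J$ with
$J\rho'/(J+3)\ge\rho$. For $h\ge1$ put
\[k=Jh,\qquad K=\frac{k+2h+1}{\rho'},\qquad x_i=\frac{i+h}{\rho'},\quad
1\le i\le k.\]
Then $k\ge\rho K$, and the points are placed symmetrically in $(0,K)$.
Let $n=\lfloor K\ell\rfloor$ and let $\eta$ have active particles at the
sites $\lceil x_i\ell\rceil$. Split the particles into $J$ consecutive
groups of size $h$. For small $\lambda$, the $j$-th group from the left
is at distance at least $jh\ell/\rho'$ from $0$, and the $j$-th group
from the right is at least as far from $n+1$.

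Apply Lemma~\ref{shift} with $a=0$, $Z^*_0=0$ and
$f_x^*=-\sum_{y\le x}\eta(y)$. In the new array join $J$ paths as in the
proof of Lemma~\ref{sub}(ii), each raising the flow by $h$, and continue
with constant flow up to $n$. The lengths of the $J$ pieces are copies of
$T_h$. If none exceeds $h\ell/\rho'$, then the flow is at least $jh$ at
all sites $x\ge jh\ell/\rho'$, $1\le j\le J$. So it is at least $-f^*_x$
everywhere. Undoing the shift produces a path as in
Lemma~\ref{odo}(ii), and no particle leaves on the left.

The right end is treated by reflection. Lemma~\ref{weakcon} now yields
\[P(\cR_K(\mathbf x)<k)\le2J\,P(\tau_h\ge h/\rho').\]
As $1/\rho'>\theta$, this tends to $0$ when $h\to\infty$ by (\ref{lln}).
\end{proof}

Next we bound $\kappa$ from above. Lemma~\ref{weakcon},
Lemma~\ref{sample}(ii) and Lemma~\ref{tail} with $z=e^2$ give
\[P(\cR_K(\mathbf x)\ge\rho K)\le\exp\big((\sqrt2\,e-2\rho)K\big)\]
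for every $\mathbf x$. Comparing with (A) we obtain $\kappa\le e/\sqrt2$.
In particular, $\theta>0$.

\begin{proof}[Proof of (B)]
Since $\rho\theta>1$, we can choose $\epsilon>0$ with
$\rho\theta>1+2\theta\epsilon$. Approximate $\mathbf x$ by a
configuration in $[1,n]$, $n=\lfloor K\ell\rfloor$. Use Lemma~\ref{main}
with threshold $\lceil\rho K\rceil$, $h=\lceil\epsilon K\rceil$ and
$t=2\theta\epsilon K\ell$, and let $\lambda\to0$. If $\mathbf x$ has at
most $BK$ particles, we get
\[P(\cR_K(\mathbf x)\ge\rho K)\le\Big(\frac B\epsilon+1\Big)
\Big(P\big(\tau_{\lceil\rho K\rceil}\le(1+2\theta\epsilon)K\big)
+P\big(\tau_{\lceil\epsilon K\rceil}\ge2\theta\epsilon K\big)\Big).\]
The right-hand side does not depend on $\mathbf x$ and tends to $0$ by
(\ref{lln}). This completes the proof of Theorem~\ref{brown}.
\end{proof}

\section{Proof of Theorem~\ref{low}}\label{plow}

We return to a general $p$. The idea of redistributing the particles
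after a failed attempt and trying again is taken from the multiscale
argument of Sidoravicius and Teixeira \cite{ST17}. Here a second attempt
costs only eight empty blocks.

\begin{lemma}\label{steplow}
There is $m_*$, depending only on $p$, such that the following holds for
$k\ge m\ge m_*$. Let $A\subset[1,n]$ have $k$ elements, and put
\[V'=[1,(m+8)n],\qquad A'=\bigcup_{i=4}^{m+3}(in+A).\]
If $P(M_{[1,n]}(\I_A)>0)\le m^{-3}$, then
$P(M_{V'}(\I_{A'})>0)\le(2m)^{-3}$.
\end{lemma}

\begin{proof}
For $0\le i\le m+7$, call $in+[1,n]$ block $i$, and call the points of
$in+A$ its \emph{targets}. We attempt to stabilize $\I_{A'}$ by acceptable
topplings with no exit from $V'$. If we succeed, then $M_{V'}(\I_{A'})=0$
by (P1).

\emph{Round 1.} Stabilize the blocks one after another, and stop if a
particle leaves its block. If none does, we are done. Otherwise, which
has probability at most $m^{-2}$, go on to Round 2. At this moment all
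particles are in their original blocks except for one, which is in an
adjacent block.

\emph{Round 2.} Declare all targets vacant. Move the particles one at a
time by acceptable topplings. Each stops as soon as it is at a vacant
target, which then ceases to be vacant. The round fails, and is
terminated, if a particle leaves $V'$.

\emph{Round 3.} Wake all particles and repeat Round 1. Each block now
holds a subset of its targets. By (P1) and (P3) the conditional
probability that some particle leaves its block is at most
$(m+8)m^{-3}\le2m^{-2}$.

It remains to bound the probability that Round 2 fails. Say that a
particle \emph{approaches} $z$ if during its walk in this round it visits
a site of $V'$ within distance $r$ of $z$. Suppose that $z$ is a vacant
target. By Lemma~\ref{hit}, with conditional probability at least $c_1$
the approaching particle stops within $D$ further steps, hence within
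distance $D'=(D+1)r$ of $z$. This has two consequences.

First, at most $2D'+1$ particles can stop within distance $D'$ of $z$.
So the probability that at least $k/2$ particles approach $z$ while it is
vacant is at most $Ce^{-ck}$. Second, if a block has at least $k/2$
vacant targets, we can select $ck$ of them at mutual distances greater
than $2D'$. By the strong Markov property a given particle crosses this
block with probability at most $Ce^{-ck}$. Thus, outside an event of
probability at most $Ck^3e^{-ck}\le m^{-4}$,
\begin{itemize}
\item[(a)] every target is approached by fewer than $k/2$ particles while
it is vacant;
\item[(b)] no particle crosses a block having at least $k/2$ vacant
targets.
\end{itemize}

Assume (a) and (b), and suppose that a particle leaves $V'$ on the right.
By (b), more than $k/2$ particles have stopped in block $m+6$. There are
only $mk$ particles, so blocks $1,\dots,m+5$ contain a vacant target. Let
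$z$ be the rightmost one, and let it lie in block $i$. At least
$k/2+(m+5-i)k$ particles have stopped to the right of $z$. The number of
particles which began the round to the right of $z$ is $0$ if $i=m+5$ and
at most $(m+4-i)k+1$ otherwise. Hence at least $k/2$ particles have
passed $z$, and each of them approached $z$. This contradicts (a). An
exit on the left is excluded in the same way.

The total probability of failure is at most $3m^{-4}\le(2m)^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
Let $m_j=(J+j)^2$, $j\ge0$, where $J$ is so large that $m_0\ge m_*$,
$m_{j+1}\le2m_j$ and $\prod_jm_j/(m_j+8)\ge1-\epsilon$. Set $k_*=m_0$ and
$\delta=m_0^{-3}$. Start from $A_0=A$, $n_0=n$, and apply
Lemma~\ref{steplow} repeatedly. We obtain sets $A_j\subset[1,n_j]$ with
$n_{j+1}=(m_j+8)n_j$, $|A_{j+1}|=m_j|A_j|\ge m_{j+1}$, and
\begin{equation}\label{good}
P(M_{[1,n_j]}(\I_{A_j})>0)\le m_j^{-3}.
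\end{equation}

Choose nested partitions of $\IZ$ into \emph{$j$-blocks} of length $n_j$,
$j\ge0$, with offsets distributed according to the Haar measure on the
inverse limit of the groups $\IZ/n_j\IZ$. Translation by $1$ has dense
orbits in this compact group and is therefore ergodic. Call a $j$-block
\emph{central} if it is not among the first four or the last four in its
$(j+1)$-block. Let $\eta$ have an active particle at $x$ if all blocks
containing $x$ are central and the position of $x$ in its $0$-block
belongs to $A$. Then $\eta$ is stationary and ergodic, and its density is
at least $(1-\epsilon)k/n$. Each $j$-block is either empty or carries a
translate of $\I_{A_j}$.

Let $V_j$ be the $j$-block containing $0$. Since $\sum_j1/m_j<\infty$,
the block $V_j$ is a.s.\ central for all large $j$, and so
$V_j\uparrow\IZ$. Suppose that every $j$-block in $V_{j+1}$, stabilized
on its own, loses no particle. Then these stabilizations together
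stabilize $V_{j+1}$, and $u_{V_{j+1},\eta}(0)=u_{V_j,\eta}(0)$. By
(\ref{good}) the supposition fails with probability at most $m_j^{-2}$.
The Borel--Cantelli lemma gives $u_\eta(0)<\infty$ a.s., and the claim
follows from (P2) and Theorem~\ref{RSZ}.
\end{proof}

\section{Proof of Theorem~\ref{up}}\label{pup}

We decouple blocks by giving them separate stacks, as is done in
\cite{BGH18} and \cite{ARS22}. In addition we let particles enter a block
only in large batches. The number of possible inputs to a block is then
bounded independently of $\lambda$ and $k$. Put $\alpha=28r+3$.

\begin{lemma}\label{stepup}
There is $m_*$, depending only on $p$, such that the following holds. Let
$\lambda\le\lambda_0$, $m\ge m_*$, $\min\{n,k\}\ge m^{\alpha+2}$ and
$k\ge n/(2\ell)$. Put
\[w=\lfloor n/m\rfloor,\qquad n'=m(n-w)+w,\qquad k'=(m+6+2r)k.\]
If $P(S_n\ge k)\le m^{-\alpha}$, then
$P(S_{n'}\ge k')\le(2m)^{-\alpha}$.
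\end{lemma}

\begin{proof}
Let $V'=[1,n']$. We have $(m-1)n\le n'\le mn$, so $k'\ge n'/(2\ell)$. In
view of Lemma~\ref{few} we fix an active $\eta$ in $V'$ with
$|\eta|\le C_1k'$ and estimate $P(R_{V'}(\eta)\ge k')$.

\emph{Step 1: a colored system.} Cover $V'$ by the blocks
$B_i=i(n-w)+[1,n]$, $0\le i<m$. Consecutive blocks share $w$ sites. Give
every particle the color $i$ of some block containing it, and let
$\eta_i$ be the configuration of color $i$. Each color evolves as an ARW
in its block, with its own independent stacks, and ignores all other
particles.

A particle which leaves $V'$ is removed. A particle which leaves $B_i$
but stays in $V'$ lands in a neighboring block. It takes the color of
that block and joins a queue attached to this color and its present
site. Each color has at most $2r$ queues. Queued particles do not move
and are ignored by all others. When a queue reaches the size
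$b=\lceil k/m\rceil$, its members are released as active particles. We
topple in any fixed order until every particle is removed, asleep or
queued. This happens a.s., since each trajectory eventually leaves $V'$.
Let $\widetilde R$ be the number of particles which are not removed.

We claim that $R_{V'}(\eta)$ is stochastically dominated by
$\widetilde R$. Run the original system alongside the colored one, using
the same fresh instruction for each toppling in both. By (P3) this is a
valid coupling, and the positions of the particles agree. Suppose that a
particle falls asleep in the original system. It is alone at its site, so
it falls asleep in the colored system as well. No colored toppling can
occur at that site until another particle arrives, and this arrival wakes
it in the original system. Thus all topplings are legal for the original
system, and the claim follows from (P1).

\emph{Step 2: the number of releases.} By (P3), extend the trajectories
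to independent walks stopped on leaving $V'$. The color changes of a
particle are determined by its trajectory and initial color. Its
positions at two consecutive changes are at least $w$ apart. By the
orthogonality of martingale increments, the expected number of changes is
at most $1+(n'+r)^2/w^2\le Cm^4$. This holds for every starting site and
color, so the Markov property bounds the second moment by $Cm^8$.

By Chebyshev's inequality the total number of changes is at most
$Cm^4k'$, except on an event of probability at most $C/k'$. Off this
event the number of releases is at most $Cm^4k'/b\le Cm^6<m^7$.

\emph{Step 3: the contents of the blocks.} Let the queues of color $i$ be
at the sites $y_1,y_2,\dots$, and suppose that they are released
$a_1,a_2,\dots$ times. By (P1), the final number of sleeping particles of
color $i$ is
\begin{equation}\label{content}
R_{B_i}\Big(\eta_i+b\sum_qa_q\I_{\{y_q\}}\Big),
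\end{equation}
computed with the stacks of color $i$. Call $i$ \emph{bad} if
(\ref{content}) is at least $k$ for some choice of integers
$0\le a_q<m^7$, and \emph{very bad} if it is at least $7k$ for some such
choice. There are at most $m^{14r}$ choices. By Lemma~\ref{sample}(ii)
and (\ref{seven}), these two events have probabilities at most
$m^{14r-\alpha}$ and $m^{14r}e^{-k}$. They depend only on the stacks of
color $i$, so they are independent for different $i$.

Suppose that there are fewer than $m^7$ releases, at most one bad color,
and no very bad one. Then
\[\widetilde R<(m-1)k+7k+2rm(b-1)\le k'.\]
Combining the three steps with Lemma~\ref{few} we arrive at
\[P(S_{n'}\ge k')\le m^{2+28r-2\alpha}+m^{14r+1}e^{-k}+C/k.\]
The first term equals $m^{-\alpha-1}$. As $k\ge m^{\alpha+2}$, the sum is
at most $2m^{-\alpha-1}\le(2m)^{-\alpha}$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{up}]
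Let $m_j=(J+j)^2$, where $J$ is so large that
$m_0\ge\max\{m_*,2^{\alpha+2}+1\}$, $m_{j+1}\le2m_j$ and
\[\prod_{j\ge0}\frac{m_j+6+2r}{m_j-1}\le1+\epsilon.\]
Set $k_*=m_0^{\alpha+2}$ and $\delta=m_0^{-\alpha}$. Start from
$(n_0,k_0)=(n,k)$ and apply Lemma~\ref{stepup} repeatedly. Its hypotheses
persist, because $k_j/n_j$ does not decrease and both $n_j$ and $k_j$
are multiplied by at least $m_j-1\ge2^{\alpha+2}$. We obtain
$n_j\to\infty$ with $k_j/n_j\le(1+\epsilon)k/n$ and
$P(S_{n_j}\ge k_j)\to0$.

Let $\eta$ be an active i.i.d.\ Poisson configuration with density
$\rho>(1+\epsilon)k/n$, and let $\eta^j$ be its restriction to $[1,n_j]$.
By Lemma~\ref{sample}(ii) and the law of large numbers,
$M_{[1,n_j]}(\eta^j)\to\infty$ in probability. On the other hand, this
variable is at most the sum of $u_\eta(x)$ over the first $r$ and the
last $r$ sites of $[1,n_j]$. If the system fixated, then these sums would
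be tight by (P2) and stationarity. Hence $\rho\ge\rho_c(\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{mainth}}\label{end}

Let $\kappa$ be the constant of Theorem~\ref{brown}. Fix $\epsilon>0$,
and take $\delta$ and $k_*$ which work in both Theorem~\ref{low} and
Theorem~\ref{up}.

\emph{Lower bound.} Let $\rho\in(0,\kappa)$. Choose $K$ and $\mathbf x$
as in (A) with $k\ge k_*$. Put $n=\lfloor K\ell\rfloor$ and
$A=\{\lceil x_i\ell\rceil\,|\,1\le i\le k\}$. For small $\lambda$ the set
$A$ lies in $[1,n]$ and has $k$ elements, and Lemma~\ref{weakcon} gives
$P(M_{[1,n]}(\I_A)>0)\le\delta$. By Theorem~\ref{low},
\[\liminf_{\lambda\to0}\ell\rho_c(\lambda)\ge(1-\epsilon)k/K\ge
(1-\epsilon)\rho.\]

\emph{Upper bound.} Let $\rho>\kappa$. For an integer $k\ge k_*$ put
$K=k/\rho$ and $n=\lfloor K\ell\rfloor$. Since $\rho>1/2$, we have
$n\ge k\ge n/(2\ell)$ for small $\lambda$. Consider the maximizing
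configurations in Lemma~\ref{few}. Any sequence of sleep rates tending to
$0$ has a subsequence along which their number of particles is constant
and their rescaled positions converge. Thus Lemma~\ref{weakcon} implies
\[\limsup_{\lambda\to0}P(S_n\ge k)\le\sup_{j\le C_1\rho K}\
\sup_{\mathbf x\in[0,K]^j}P(\cR_K(\mathbf x)\ge\rho K)+\frac{C_1}k.\]
By (B) we can fix $k$ so large that the right-hand side is less than
$\delta$. Theorem~\ref{up} then gives
\[\limsup_{\lambda\to0}\ell\rho_c(\lambda)\le(1+\epsilon)\rho.\]
Letting $\epsilon\to0$ and $\rho\to\kappa$ in both bounds we conclude
that $\ell\rho_c(\lambda)\to\kappa$.\qed

\appendix
\section{Proofs of technical results}

\begin{proof}[Proof of Lemma~\ref{sample}]
(i) In $\I_V+\eta$ move the particles of $\eta$ out of $V$ one at a time.
They are never alone, so the topplings are legal. What remains is $\I_V$
with fresh instructions, which proves the first claim. Stabilizing $\I_V$
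first and adding $\eta$ afterwards proves the second.

(ii) In $\I_V+\eta$ move the particles of $\I_V$ out of $V$ by acceptable
topplings, and then stabilize $\eta$. The number of particles left has
the law of $R_V(\eta)$. By (P1) the legal stabilization of $\I_V+\eta$
loses no more particles than this procedure does.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tail}]
Let $V=[1,n]$. For $U\subset V$ put $Q_U=I-(p(y-x))_{x,y\in U}$, with
$\det Q_\emptyset=1$. We identify a stable configuration with its set $A$
of occupied sites and claim that
\begin{equation}\label{det}
\pi_n(A)\le\lambda^{|A|}\,\frac{\det Q_{V\setminus A}}{\det Q_V}.
\end{equation}

Stabilize all active configurations $\eta\in\{1,\dots,N\}^V$ with the
same stacks. Each result has law $\pi_n$, and each odometer
$u=u_{V,\eta}$ is positive on $V$. A site ends up occupied exactly when
its last used instruction is a sleep instruction. So $u$ determines the
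final configuration and, by conservation of mass, also $\eta$. That is,
$\eta\mapsto u_{V,\eta}$ is injective.

Suppose that the final configuration is $A$. If the last instruction at
$x$ is a jump to $y\in V\setminus A$, then $y$ is toppled later than $x$.
Hence the last instructions on $V\setminus A$ contain no cycle. For a
fixed positive integer vector $u$, let $F_A(u)$ be the event that the
instructions with numbers $u(x)$ are sleep instructions on $A$ and are
jumps forming no cycle on $V\setminus A$. By the matrix-tree theorem,
\[P(F_A(u))=\lambda^{|A|}(1+\lambda)^{-n}\det Q_{V\setminus A}.\]

Conservation of mass and the strong law of large numbers for the stacks
give $\eta=uQ_V/(1+\lambda)+o(|u|)+O(1)$ a.s., uniformly in $\eta$. As
$Q_V$ is invertible,
\[\max_\eta\big|u_{V,\eta}-(1+\lambda)\eta Q_V^{-1}\big|=o(N)\quad
\text{a.s.\ as }N\to\infty.\]
Let $U_N$ be the set of positive integer vectors within distance
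$\epsilon N$ of the parallelepiped $(1+\lambda)[0,N]^VQ_V^{-1}$. With
probability tending to $1$ it contains all the odometers. By injectivity,
\[N^n(\pi_n(A)-o(1))\le\sum_{u\in U_N}P(F_A(u)).\]
When $N\to\infty$ and then $\epsilon\to0$, the ratio $|U_N|/N^n$ tends to
$(1+\lambda)^n/\det Q_V$. This proves (\ref{det}).

Multiply (\ref{det}) by $z^{|A|}$ and sum over $A$ to get
\[\log Ez^{S_n}\le\log\frac{\det(Q_V+z\lambda I)}{\det Q_V}
=\int_0^{z\lambda}\operatorname{tr}(Q_V+tI)^{-1}dt\le
n\int_0^{z\lambda}g(t)\,dt,\]
where
\[g(t)=\sum_{j\ge0}\frac{p^{*j}(0)}{(1+t)^{j+1}}
=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{ds}{1+t-\hat p(s)}.\]
By (A1) and (A2), the characteristic function $\hat p$ equals $1$ on
$[-\pi,\pi]$ only at $0$, and $1-\hat p(s)\sim\sigma^2s^2/2$. Therefore
$g(t)\sim1/(\sigma\sqrt{2t})$ as $t\to0$, and
$\int_0^{z\lambda}g(t)\,dt\sim\sqrt{2z}/\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hit}]
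The support of $p$ generates the group $\IZ$ and contains numbers of both
signs, so it generates $\IZ$ as a semigroup. Fix two sequences of
possible steps with sums $1$ and $-1$, and let $d$ bound the absolute
values of their partial sums. Call a site of $V$ \emph{inner} if it is
farther than $d$ from the complement of $V$. Repeating these sequences we
can join any two inner sites inside $V$. If $V$ is long, then at most $d$
steps of one sign lead inside $V$ from $x$ to an inner site, and at most
$d$ steps of one sign lead from an inner site to $z$. These two inner
sites are at a bounded distance. Thus $x$ is joined to $z$ inside $V$ by
a bounded number of possible steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{few}]
Let $V=[1,n]$ and $o=\lceil n/2\rceil$. For large $n$, optional stopping
shows that the walk from $o$ leaves $V$ on a prescribed side with
probability at least $1/3$. If it leaves on the side of $z\in V$, then it
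first visits a site of $V$ within distance $r$ of $z$. By
Lemma~\ref{hit}, it hits $z$ before leaving $V$ with probability at least
$c_1/3$.

Let $\xi$ have law $\pi_n$ and be independent of the stacks. Add $C_2k$
active particles at $o$ and stabilize. The result has law $\pi_n$ by
Lemma~\ref{sample}(i). By (\ref{seven}), both $\xi$ and the result have
fewer than $7k$ particles, except with probability $2e^{-k}$.

Extend the trajectories of the added particles as in (P3). If the integer
$C_2$ is large, then for each $z\in V$ at least $7k$ of the extended
trajectories hit $z$ before leaving $V$, except with probability
$e^{-k}$. If fewer than $7k$ particles remain, then one of these
trajectories has been completed, and $z$ has been visited. Hence all
particles of $\xi$ are woken, except with probability $(7k+2)e^{-k}$.

Let $\eta$ be the starting configuration with all its particles made
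active. The sequence of topplings which we used is legal for $\eta$ too.
If all particles of $\xi$ are woken, then it leads from $\eta$ to the
same stable configuration. Conditioning on $\xi$ we obtain
\[P(S_n\ge k)\le\max_{|\eta|\le(C_2+7)k}P(R_V(\eta)\ge k)+(7k+2)e^{-k},\]
where the maximum is over active configurations in $V$. The lemma follows.
\end{proof}

\end{document}
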